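\documentclass[reqno,twoside,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title[The Cheeger--M\"uller theorem for horns]{A short proof of the
Cheeger--M\"uller theorem for spaces with horn type singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
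\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\It}{I^{\pf}\tau_{\rm RS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{abstract}
We give a short proof of Spreafico's comparison between analytic torsion and
intersection torsion on a space with a horn singularity. A change of time in the
Feynman--Kac formula replaces the irregular singular operators of the horn by
operators with bounded coefficients, and a Wronskian identity then evaluates their
contribution. In odd dimension we recover the known anomaly. In even dimension we
show that the formula needs one more term, which vanishes when the integral homology
of the link has no torsion in the middle degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An isolated singular point of a Riemannian space $X$ is called a horn if the metric
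near it is $dx^2+x^{2\ka}H^2(x)\tilde g$. Here $\tilde g$ is a metric on a closed
manifold $W$, the section, $H$ is smooth and positive, and $\ka>1$. The value $\ka=1$
gives a cone. The $L^2$ Hodge theory of both singularities goes back to J.~Cheeger
\cite{Che2}, and index problems on horns were studied in \cite{LP,Bru}. For cones,
there are many works on the extension of the Cheeger--M\"uller (CM) theorem
\cite{RS,Che1,Mul}, among them \cite{Dar,Ver,MV,HS,Lud}. For horns, the only proof we
know is that of M.~Spreafico \cite[\S\S7.2, 7.3]{Spr}. It rests on asymptotic
expansions of the solutions of irregular singular Sturm--Liouville equations, on the
spectral decomposition lemma for double sequences \cite{Spr2}, and on a second
computation on a frustum.

Our purpose is to prove the theorem without these three tools. No statement of
\cite{Spr} is used. The result is Theorem~\ref{main}. It covers every $\ka>1$, every
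$H$, both middle perversities and orthogonal coefficients, with no Witt condition. It
includes both the closed space and the finite horn.

The outer frame of the argument is not new. As proposed by M.~Lesch \cite{Les2} and
as done in \cite{HS,Spr}, we glue a model horn to a smooth manifold and then vary the
metric (Sections~\ref{sRS} and~\ref{sT}). On the model we separate variables in the
usual way \cite{Che2,Ver,HS} (Section~\ref{sZ}). The harmonic forms of $W$ give
regular singular operators, whose determinants are known. The difficulty lies in the
infinitely many remaining modes, and this is where our proof differs.

In the coordinate $y=\int dx/h$, where $h=x^\ka H$, a coexact eigenform of $W$ with
eigenvalue $\mu^2$ produces the two operators
\[
h^{-2}(Q^*Q+\mu^2),\qquad h^{-2}(QQ^*+\mu^2),\qquad Q=\p_y-b\,\p_y\log h ,
\]
where $b$ is a constant. The coefficients of $Q$ are bounded. The factor $h^{-2}$ is a
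change of time for Brownian motion, and it enters the zeta function only through the
weight $\av{h^2}^s$, where $\av{h^2}$ is the average of $h^2$ along a loop
(Lemma~\ref{time}). In this formula the sum over $\mu$ is just a heat trace of $W$,
and Taylor's formula gives the analytic continuation (Lemma~\ref{expand}). At $s=0$
the weight disappears. What remains is the index of $Q$, regularised by the heat
kernel, and it does not depend on $b$ (Lemma~\ref{index}). These three lemmas form
Appendix~\ref{app}. Two borrowed ideas are at work in them. The invariance of the
Brownian loop measure under change of time, and its relation to zeta determinants,
come from \cite{LW,LeJ,Dub,APPS}. The Wronskian computation of the index is a form of
the one-dimensional computations in \cite{Cal,BGGSS}. The pairing of the two
operators also appears in \cite{Ver,HS,Spr}.

One comment on the statement is needed. For $\dim W=2p$ we obtain exactly the two
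anomaly terms of \cite{Spr}. For $\dim W=2p-1$, that paper states that the two
torsions of a closed $X$ are equal. We prove that their logarithms differ by
\[
\tfrac{(-1)^p}{2}\log\# TH_{p-1}(W;\Z)
\]
times the rank of the coefficients, where $TH$ denotes the torsion subgroup. This is
the stated equality when $H_{p-1}(W;\Z)$ is free. Otherwise the equality is false for
the integral bases used in \cite{Spr}, and Remark~\ref{lens} checks this directly on
an example.

\section{Spaces with horn type singularities}

\subsection{Geometry and notation}

Let $(W,\tilde g)$ be closed, connected and oriented, of dimension $m=2p-1$ or $m=2p$,
$p\ge1$. Let $r_q$ be its Betti numbers and $TH_q$ the torsion subgroup of
$H_q(W;\Z)$. The finite horn is $Z=(0,l]\times W$ with the metric $dx^2+h^2\tilde g$,
where $h=x^\ka H$, $\ka>1$, and $H$ is smooth and positive on $[0,l]$ with $H(0)=1$.

Let $X=Z\cup_WY$, where $Y$ is a compact oriented manifold with $W$ as a boundary
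component, and let $g$ be a smooth metric on $X$ that extends the metric of $Z$. The
boundary $\p X=\p Y\setminus W$ may be empty, and it carries absolute boundary
conditions. By shortening $l$, we see that the finite horn is itself such a space.
Forms take values in the flat bundle $E$ of an orthogonal representation, of rank
$k$, of the fundamental group of the completion of $X$. In particular $E$ is trivial
over $Z$.

Let $d_\mf$ be the maximal closed extension of $d$ in $L^2$. Let $d_{\mf^c}$ be the
closure of $d$ on the smooth forms that vanish near the tip. We write $\pf$ for either
perversity, $\Delta$ for the Laplacian of $d_\pf$, and
\[
c=p\ \text{ if }(m,\pf)=(2p,\mf),\qquad c=p-1\ \text{ otherwise.}
\]
By Lemma~\ref{modes} below, the two extensions differ only when $m=2p$, and then only
in degree $p$. Hence they are the intersection de Rham complexes of
\cite[\S3.5]{Spr}.

\subsection{Torsions}

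Zeta functions are sums over positive eigenvalues. The torsion zeta function and the
analytic torsion are
\[
t(s)=\frac12\sum_q(-1)^qq\,\zeta(s,\Delta^{(q)})=-\frac12\sum_q(-1)^q\zeta(s,d_q^*d_q),
\qquad \log T_\pf=t'(0).
\]
The regularity of $t$ at $0$ is part of what we prove. An operator has \emph{discrete
dimension spectrum} if $\Gamma(s)\zeta(s)$ is meromorphic on $\C$ and decays faster
than any power of $|\Im s|$ in vertical strips. Equivalently, its heat trace has a
complete expansion in powers and logarithms \cite[\S2]{Les2}.

Let $C$ be a finite dimensional cochain complex with inner products on the cochains
and on the cohomology. Its torsion is
\[
\log\tau(C)=\sum_q(-1)^q\bigl(\log|\det(d:(\ker d_q)^\perp\to\operatorname{im}d_q)|
+\log|\det(\ker d_q\cap\ker d_{q-1}^*\to H^q)|\bigr).
\]
For a triangulated manifold we use the cell bases and the $L^2$ product on cohomology.
Suppose that $C$ is dual to a free chain complex over $\Z$, with orthonormal integral
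bases. Then the Smith normal form gives
\begin{equation}\label{smith}
\log\tau(C)=\sum_q(-1)^q\log\bigl(R_q(C)\,\#TH_q(C)\bigr),
\end{equation}
where $R_q(C)$ is the covolume of the integral lattice in $H^q$; see \cite{Che1}. We
write $R_q$ for this covolume in the case of $(W,\tilde g)$. It is the number
$|\det(\tilde{\mathcal A}_q(\tilde\alpha_q)/\mathsf n_q)|$ of \cite{Spr}.

\subsection{Results taken from the literature}

We use four results. None of them is specific to horns.

\smallskip\noindent
\textbf{(CM)} \cite{Che1,Mul,Luc,Vis,BM1,BM2}. For a compact oriented manifold $M$ with
absolute boundary conditions,
\[
\log T(M)=\log\tau(M)+k\bigl(\tfrac14\chi(\p M)\log2+A_{\rm BM}(\p M)\bigr).
\]
The term $A_{\rm BM}$ is the integral over $\p M$ of a local expression in the metric,
which vanishes where the metric is a product. If the metric is a product near $\p M$,
the formula also holds with relative conditions on some components.

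\smallskip\noindent
\textbf{(L)} \emph{Locality}; see \cite[\S3]{Les2}. Suppose that two spaces, whose
Laplacians have summable resolvent powers, agree near the support of a bounded bundle
endomorphism $\beta$, together with their closed extensions of $d$. Then the two
traces $\Tr(\beta e^{-\si\Delta})$ differ by $O(\si^\infty)$ as $\si\to0$. The
estimate is uniform for smooth compact families of metrics.

\smallskip\noindent
\textbf{(G)} \emph{Gluing} \cite[Theorem 6.1]{Les2}. Let $X=X_1\cup_WX_2$, with all
structures of product type near $W$. Suppose that each piece carries a closed
extension of the de Rham complex that has discrete dimension spectrum and is stable
under multiplication by functions constant outside a collar of $W$. Then $X$ has
discrete dimension spectrum, and
\[
\log T(X)=\log T(X_1)+\log T(X_2,W)+\log\tau(\mathcal H)-\tfrac k2\chi(W)\log2 .
\]
The condition at $W$ is absolute on $X_1$ and relative on $X_2$. The complex
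$\mathcal H$ is the long exact sequence
$\cdots\to H^q(X_2,W)\to H^q(X)\to H^q(X_1)\to\cdots$ with the $L^2$ products.

\smallskip\noindent
\textbf{(D)} \emph{Regular singular operators} \cite{BS}, \cite[\S1]{Les1}. Let
$B=-\p_x^2+V$ on $(0,1]$, where $x^2V$ is smooth on $[0,1]$ with value $\nu^2-\frac14$
at $0$, and $\nu\geq\frac12$. Impose the Friedrichs condition at $0$ and the Dirichlet
or the Neumann condition at $1$. Then $B$ has discrete dimension spectrum and
$\zeta(s,B)$ is regular at $0$. If $Bu=0$ and $u\sim x^{\nu+1/2}$ at $0$, then the
zeta determinant of $B$ is
\[
\frac{\sqrt{2\pi}}{2^\nu\,\Gamma(\nu+1)}\,u(1)\quad\text{(Dirichlet)},\qquad
\frac{\sqrt{2\pi}}{2^\nu\,\Gamma(\nu+1)}\,\p_xu(1)\quad\text{(Neumann)}.
\]

\section{Analysis on the finite horn}\label{sZ}

In this section the coefficients are trivial and of rank one.

\subsection{A flattened horn}\label{flat}

Let $\vartheta$ be a smooth nonnegative function, equal to $1$ on $[0,1]$ and to $0$
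on $[2,\infty)$. For small $\delta>0$ put
\[
h_\delta(x)=\int_0^x\vartheta(\xi/\delta)\,\p_xh(\xi)\,d\xi,\qquad 0<x\le1 .
\]
This function is nondecreasing, equals $h$ on $(0,\delta]$, and equals a constant
$\varrho$ on $[2\delta,1]$. Let $Z_0$ be $(0,1]\times W$ with the metric
$dx^2+h_\delta^2\tilde g$. In this section and in the Appendix we write $h$ for
$h_\delta$, and $H$ for $x^{-\ka}h_\delta$. Set
\[
y=-\int_x^1\frac{dx}{h}\in(-\infty,0],\qquad \phi=\log h,\qquad
Q_b=\p_y-b\phi',\qquad V_b=b^2\phi'^2+b\phi'' .
\]
A prime always means $\p_y$. Since $\ka>1$, the functions $\phi'=\p_xh$ and
$\phi''=h\,\p_x^2h$ tend uniformly to $0$ with $\delta$. Let $\mu_0^2$ be the least
positive eigenvalue of the Hodge Laplacian of $W$. We fix $\delta$ so that
\begin{equation}\label{small}
\|V_b\|_\infty<\mu_0^2/2\qquad\text{for }|b|\le m .
\end{equation}

Let $P_b^+$ and $P_b^-$ be the operator $-\p_y^2+V_b$ in $L^2((-\infty,0],dy)$ with the
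Neumann and the Dirichlet condition, respectively. Give $Q_b$ the domain
$H^1(-\infty,0)$. Since $\phi'=0$ near $0$,
\[
P_b^+=Q_b^*Q_b,\qquad P_{-b}^-=Q_bQ_b^* .
\]
For $\mu>0$, the quadratic form of $P_b^\pm+\mu^2$ is closed in $L^2(h^2dy)$, because
$h$ is bounded. There it defines a strictly positive operator
\[
L^\pm_{b,\mu}=h^{-2}(P_b^\pm+\mu^2).
\]

\subsection{Decomposition of the de Rham complex}

The de Rham complex of $W$ is an orthogonal sum of subcomplexes of two kinds. The
first kind is spanned by a harmonic form $\theta$. The second is spanned by $\psi$ and
$\tilde d\psi$, where $\psi$ is a coexact eigenform. The corresponding projections on
$Z_0$ commute with $d$ and with its formal adjoint, so $d_\pf$ splits in the same way.
Put
\[
b_q=\frac{m-1}2-q,\qquad \nu_q=\frac12+\ka\Bigl|\frac m2-q\Bigr|,\qquad
B_q=-\p_x^2+h^{|m/2-q|}\,\p_x^2\bigl(h^{-|m/2-q|}\bigr).
\]
We give $B_q$ the Friedrichs condition at $0$. At $1$ we give it the Dirichlet
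condition if $q\le c$, and the Neumann condition if $q>c$.

\begin{lem}\label{modes}
{\rm(1)} On the summand of a harmonic $q$-form $\theta$, the positive spectrum of
$d^*d$ is the spectrum of $B_q$. The cohomology is spanned by $\theta$ if $q\le c$,
and vanishes if $q>c$.

{\rm(2)} The summand of a coexact $q$-form $\psi$ with eigenvalue $\mu^2$ is acyclic.
On it, $d^*d$ in degree $q$ is unitarily equivalent to $L^+_{b_q,\mu}$, and $dd^*$ in
degree $q+2$ is unitarily equivalent to $L^-_{-b_q,\mu}$.

A summand depends on $\pf$ only in case {\rm(1)} with $q=m/2$.
\end{lem}

\begin{proof}
We use the following criterion \cite[Theorem X.10]{ReS}: if a potential is at least
$\frac34x^{-2}$ near $0$, then $0$ is a limit point. In that case the condition at
$x=1$ determines the self-adjoint extension. Recall also that the domain of a closed
operator $d$ is the form domain of $d^*d$, and likewise for $d^*$.

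(1) The summand is the map $f\mapsto\p_xf$ in $L^2(h^{m-2q}dx)$. Conjugate by
$h^{m/2-q}$. For $q\le m/2$, $dd^*$ becomes the expression $B_q$ with the Dirichlet
condition at $1$. For $q\ge m/2$, $d^*d$ becomes the same expression with the Neumann
condition. The potential is $(\nu_q^2-\frac14)x^{-2}+O(x^{-1})$. If $q\ne m/2$, then
$\nu_q>1$ and the criterion applies.

If $q=m/2$, then $B_q=-\p_x^2$. The operator $d_\mf$ has domain $H^1(0,1)$, so $dd^*$
has the Dirichlet condition at $0$. The operator $d_{\mf^c}$ imposes $f(0)=0$, so
$d^*d$ has the Dirichlet condition at $0$. This agrees with the definition of $c$.

In all cases $\ker d^*=0$, by the condition at $x=1$. The constants belong to the
domain of $d$ exactly when $q\le c$; for $q>m/2$ they are not square integrable.

(2) Normalise $\psi$, and put $b=b_q$ and $u=h^bf$. Then
\[
\|f\psi\|^2=\int u^2h^2\,dy,\qquad
\|d(f\psi)\|^2=\int\bigl((Q_bu)^2+\mu^2u^2\bigr)dy .
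\]
So $d^*d$ acts as $L^+_{b,\mu}$ on the forms that vanish near the tip and satisfy the
boundary condition. The Hodge star takes the degree $q+2$ part of the summand to
multiples of $\tilde\star\tilde d\psi$, a coexact form of degree $m-1-q$. It thus
replaces $b$ by $-b$, and Neumann by Dirichlet.

In the variable $x$, both operators have the Liouville normal form
$-\p_x^2+\mu^2h^{-2}+O(x^{-2})$. The criterion applies because $\ka>1$. This
identifies both operators, for either $\pf$. They are strictly positive, so cohomology
can occur only in degree $q+1$. A closed form of that degree is
$f\tilde d\psi+\p_xf\,dx\wedge\psi=d(f\psi)$, and
$\|f\psi\|\le\varrho\mu^{-1}\|f\tilde d\psi\|<\infty$. Hence it is exact.
\end{proof}

Accordingly we write $t=t_{\rm har}+t_{\rm cex}$, where
\begin{equation}\label{split}
\begin{aligned}
t_{\rm har}(s)&=-\frac12\sum_{q=0}^m(-1)^qr_q\,\zeta(s,B_q),\\
t_{\rm cex}(s)&=\frac12\sum_{q=0}^{m-1}(-1)^q\sum_\mu
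\bigl(\zeta(s,L^-_{-b_q,\mu})-\zeta(s,L^+_{b_q,\mu})\bigr).
\end{aligned}
\end{equation}
In the inner sum, $\mu^2$ runs over the eigenvalues of the coexact $q$-forms of $W$,
with multiplicity.

\subsection{Contribution of the harmonic forms of the section}

Put
\[
\gamma_q=\int_0^1h^{m-2q}dx\quad(q\le c),\qquad
D_q=\frac{2\sqrt{2\pi}}{2^{\nu_q}\Gamma(\nu_q)} .
\]

\begin{prop}\label{har}
The function $t_{\rm har}$ is regular at $0$, and
\[
t_{\rm har}'(0)=\frac12\sum_{q\le c}(-1)^qr_q\log\gamma_q
+\frac12\sum_{q=0}^m(-1)^qr_q\log\bigl(D_q\,\varrho^{\,q-m/2}\bigr).
\]
\end{prop}

\begin{proof}
Let $a=|m-2q|$. The function $u=2\nu_q\,h^{-a/2}\int_0^xh^a\,dx$ satisfies $B_qu=0$ and
$u\sim x^{\nu_q+1/2}$. If $q\le c$, then $u(1)=2\nu_q\varrho^{\,q-m/2}\gamma_q$. If
$q>c$, then $\p_xu(1)=2\nu_q\varrho^{\,q-m/2}$. Apply (D).
\end{proof}

\subsection{Contribution of the coexact forms of the section}

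Let $t_W$ be the torsion zeta function of $(W,\tilde g)$.

\begin{prop}\label{cex}
The Laplacian of $Z_0$ has discrete dimension spectrum, and near $s=0$
\[
t_{\rm cex}(s)=\tfrac12\varrho^{2s}\,t_W(s)+O(s^2).
\]
\end{prop}

\begin{proof}
Let $\Theta_q(\si)=\sum_\mu e^{-\si\mu^2}$ and $\zeta_q(s)=\sum_\mu\mu^{-2s}$, summed
over the coexact $q$-forms. Up to a constant, $\Theta_q$ is an alternating sum of heat
traces of $W$. Hence $\Theta_q$ is $O(\si^{-m/2})$ at $0$ and $O(e^{-\si\mu_0^2})$ at
infinity. Moreover $\Gamma\zeta_q$ decays in vertical strips, and its poles lie in
$\{0\}\cup(\frac m2+\Z)$.

Sum the formula of Lemma~\ref{time} over $\mu$ and insert Lemma~\ref{expand}. For large
$\Re s$, the function $F(s)=\Gamma(s)\sum_\mu\zeta(s,L^\pm_{b,\mu})$ is
\begin{equation}\label{F}
\begin{aligned}
F(s)={}&\pm\tfrac14\varrho^{2s}\Gamma(s)\zeta_q(s)
+\sum_{j<N}a_{b,j}(s)\,\Gamma(s+j-\tfrac12)\,\zeta_q(s+j-\tfrac12)\\
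&+\int_0^\infty\si^{s-1}\Theta_q(\si)\,S^\pm_{b,N}(s,\si)\,d\si .
\end{aligned}
\end{equation}
The integral is holomorphic for $\Re s>\max\{(1-2N)\eta,\frac{m+1}2-N\}$, where
$\eta=\frac{\ka-1}{2\ka}>0$, and it grows polynomially in vertical strips. Since $N$ is
arbitrary, $F$ is meromorphic on $\C$, with real poles and polynomial growth in
vertical strips.

For large $s_0$ we have $F=O(|\Gamma(s)|)=O(e^{-|\Im s|})$ on the line $\Re s=s_0$. So
$F(s)\exp(-i(s+s_0)^2/4s_0)$ grows polynomially on both sides of the half strip
$|\Re s|\le s_0$, $\Im s\ge1$. By the Phragm\'en--Lindel\"of principle it grows
polynomially inside as well. Thus $F$ decays exponentially in smaller strips.
Together with Lemma~\ref{modes} and (D), this proves the first claim.

Now take $N>\frac{m+1}2$ and put $e_{b,j}=a_{-b,j}-a_{b,j}$. By Lemma~\ref{expand},
$e_{b,0}=0$, and every $e_{b,j}$ is holomorphic at $0$. By Lemma~\ref{index},
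\[
\sum_{j<N}e_{b,j}(0)\,\si^{j-1/2}+S^-_{-b,N}(0,\si)-S^+_{b,N}(0,\si)=0
\qquad\text{for all }\si>0 .
\]
Letting $\si\to0$ gives $e_{b,j}(0)=0$ for each $j$, and then
$S^-_{-b,N}(0,\cdot)=S^+_{b,N}(0,\cdot)$. Since $t_W=-\frac12\sum(-1)^q\zeta_q$,
equations \eqref{split} and \eqref{F} give
\[
2\Gamma(s)\,t_{\rm cex}(s)=\varrho^{2s}\Gamma(s)\,t_W(s)
+\sum_{j<N}\Gamma(s+j-\tfrac12)\sum_{q=0}^{m-1}(-1)^qe_{b_q,j}(s)\,\zeta_q(s+j-\tfrac12)+O(s).
\]
If $m$ is even, $\zeta_q$ is regular at $j-\frac12$, so the double sum is $O(s)$. If
$m$ is odd, the substitution $q\mapsto m-1-q$ preserves $(-1)^q$ and $\zeta_q$, and
changes the sign of $b_q$. Since $e_{b,j}$ is odd in $b$, the double sum is then zero.
Divide by $2\Gamma(s)$.
\end{proof}

\section{De Rham maps and RS torsion}\label{sRS}

\subsection{The intersection complex and its torsion}

Identify $(0,l]$ with $(0,1]$ by a diffeomorphism that is the identity near $0$. Extend
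the metric of $Z_0$ to a metric $g_0$ on $X$ that is a product near $W$ and near
$\p X$. The metrics $g$ and $g_0$ agree near the tip. So they define the same complex
$d_\pf$, with equivalent norms.

Triangulate $(Y,W)$ smoothly, and attach the cone $CW$ to obtain a complex $K$. The
intersection chain complex of the cone \cite{GM,HS} is spanned by the chains of $W$,
the cones over the cycles of dimension $c+1$, and the cones over all chains of higher
dimension. It is free over $\Z$. It is the mapping cone of the inclusion of a
truncation of $C_\bullet(W)$, so its homology is $H_q(W;\Z)$ for $q\le c$ and zero for
$q>c$.

Adding the chains of $Y$ gives the intersection complex of $K$. We take coefficients
in $E$. We declare orthonormal the cells and the cones over an integral basis of the
$(c+1)$-cycles, each tensored with a parallel orthonormal frame. Dually, we have a
based exact sequence
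\begin{equation}\label{comb}
0\to C^\bullet(Y,W)\to I^\pf C^\bullet(K)\to I^\pf C^\bullet(CW)\to0 .
\end{equation}

\begin{lem}\label{dR}
Integration identifies the long exact sequence of \eqref{comb} with the sequence
$\mathcal H$ of $L^2$ cohomology for $X=Z_0\cup_WY$.
\end{lem}

\begin{proof}
Let $\Omega_c$ be the complex of the smooth forms on $X$ that coincide, on a
neighbourhood of $Z_0$, with the pull-back of a harmonic form of $W$ of degree at most
$c$. By Lemma~\ref{modes} it lies in the domain of $d_\pf$. It is an extension of the
space of these harmonic forms by the complex of the forms on $Y$ that vanish near $W$.

Inclusion maps this short exact sequence to the sequence of the $L^2$ complexes of
$(Y,W)$, $X$ and $Z_0$. Integration over the chains of $Y$, extended by zero on the
cones, maps it to \eqref{comb}. The latter is a cochain map because our forms vanish
on the chains of $W$ of dimension greater than $c$. Both maps are isomorphisms in
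cohomology on the two outer terms, by the de Rham and Hodge theorems and by
Lemma~\ref{modes}. The five lemma finishes the proof.
\end{proof}

The RS intersection torsion $\It(X)$ is the torsion of $I^\pf C^\bullet(K)$, where the
cohomology carries the $L^2$ product through Lemma~\ref{dR}. The torsion $\It(Z_0)$ is
defined in the same way from $I^\pf C^\bullet(CW)$, with trivial coefficients of rank
one.

\begin{prop}\label{tau}
For the metric $g_0$,
\begin{align}
\log\It(Z_0)&=\sum_{q\le c}(-1)^q\log\bigl(\gamma_q^{r_q/2}R_q\,\#TH_q\bigr),\label{tauZ}\\
\log\It(X)&=k\log\It(Z_0)+\log\tau(Y,W)+\log\tau(\mathcal H).\label{tauX}
\end{align}
\end{prop}

\begin{proof}
The pull-back of a harmonic $q$-form $\theta$ is harmonic on $Z_0$ for $q\le c$, and its
squared norm is $\gamma_q\|\theta\|^2$. So \eqref{tauZ} follows from \eqref{smith}.
Equation \eqref{tauX} is Milnor's product formula \cite[Theorem 3.2]{Mil} for the
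sequence \eqref{comb}.
\end{proof}

These are the two formulas for the RS torsion given in \cite[\S6]{Spr}, so the
invariant is the same as there.

\section{The analytic torsion}\label{sT}

\subsection{The analytic torsion of the finite horn}

For $m=2p$ put
\begin{align*}
A_{{\rm comb},\pf}(W)&=-\sum_{q=0}^{c}(-1)^q\log(R_q\,\#TH_q),\\
A_{\rm analy}(W)&=\frac14\chi(W)\log2+\frac12\sum_{q=0}^{p-1}(-1)^{q+1}r_q
\log\Bigl(\frac{2^{2\ka(p-q)}}{\pi}\,\Gamma^2\bigl(\tfrac12+\ka(p-q)\bigr)\Bigr).
\end{align*}
These are the anomaly terms of \cite[\S7.2]{Spr}. Define
\[
A_\pf(W)=\begin{cases}
A_{{\rm comb},\pf}(W)+A_{\rm analy}(W),& m=2p,\\[2pt]
\frac{(-1)^p}{2}\log\#TH_{p-1},& m=2p-1 .
\end{cases}
\]

\begin{prop}\label{model}
The torsion zeta function of $Z_0$ is regular at $0$, and
\[
\log T_\pf(Z_0)=\log\It(Z_0)+\tfrac14\chi(W)\log2+A_\pf(W).
\]
\end{prop}

\begin{proof}
We have $t_W(0)=\frac12\sum(-1)^qr_q(\frac m2-q)$. Indeed, for $m$ even both sides
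vanish by duality. For $m$ odd, $\zeta(0,\tilde\Delta^{(q)})=-r_q$ and $\chi(W)=0$.
Hence the terms in $\log\varrho$ of Propositions~\ref{har} and~\ref{cex} cancel.
Subtracting \eqref{tauZ}, we obtain
\begin{equation}\label{diff}
\log\frac{T_\pf(Z_0)}{\It(Z_0)}=\frac12\log T(W)-\sum_{q\le c}(-1)^q\log(R_q\,\#TH_q)
+\frac12\sum_{q=0}^m(-1)^qr_q\log D_q .
\end{equation}
Note that $r_qD_q$ and $r_q$ are both unchanged by $q\mapsto m-q$.

Let $m=2p$. Then $T(W)=1$ and $D_p=2$. For $q<p$ we have
$(D_q/2)^{-2}=2^{2\ka(p-q)}\Gamma^2(\nu_q)/\pi$. So the last term of \eqref{diff} is
$\frac14\chi(W)\log2+A_{\rm analy}(W)$.

Let $m=2p-1$. Then the last term of \eqref{diff} is zero. By (CM) and \eqref{smith},
$\log T(W)=\sum_{q=0}^m(-1)^q\log(R_q\,\#TH_q)$. Poincar\'e duality gives
$R_qR_{m-q}=1$, $TH_q\cong TH_{m-1-q}$ and $TH_m=0$. The group $TH_{p-1}$ is paired with
itself, and therefore
\[
\frac12\log T(W)=\sum_{q\le p-1}(-1)^q\log(R_q\,\#TH_q)-\frac{(-1)^{p-1}}2\log\#TH_{p-1}.
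\qedhere
\]
\end{proof}

\subsection{Variation of the metric}

The next lemma is the variation argument of Ray and Singer \cite{RS}.

\begin{lem}\label{var}
The torsion zeta functions of $(X,g_0)$ and $(X,g)$ are regular at $0$, and
\[
\log\frac{T_\pf(X,g)}{\It(X,g)}-\log\frac{T_\pf(X,g_0)}{\It(X,g_0)}=k\,A_{\rm BM}(\p X,g).
\]
\end{lem}

\begin{proof}
By Proposition~\ref{cex} and (G), $(X,g_0)$ has discrete dimension spectrum. By (L), its
heat trace differs from $k$ times that of $Z_0$ by an expansion in powers of
$\si^{1/2}$. So $t$ is regular at $0$ for $g_0$.

Let $g_u=(1-u)g_0+ug$ for $0\le u\le 1$. Define $\beta$ by
$\p_u(\cdot,\cdot)_u=(\beta\,\cdot,\cdot)_u$, where $(\cdot,\cdot)_u$ is the $L^2$
product. The bundle endomorphism $\beta$ vanishes near the tip. Remove from $X$ a small
neighbourhood $(0,\ep)\times W$ whose closure misses the support of $\beta$, and call
the resulting compact manifold $M$.

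The positive eigenvalues of $d^*d$ are those of the form $\|d\om\|_u^2$ on the fixed
space $\operatorname{dom}d/\ker d$, taken with respect to the quotient $L^2$ norm. Both
forms are analytic in $u$ and change only by bounded factors. So the spectrum stays
discrete, and the eigenvalues have analytic branches \cite[Chapter VII]{Kat}. For a
branch $\la$, with unit coexact eigenform $\om$,
\[
\p_u\log\la=\la^{-1}(\beta\,d\om,d\om)_u-(\beta\om,\om)_u .
\]
The right side is bounded by $2\|\beta\|$, so for large $\Re s$ we may differentiate $t$
term by term. This gives $\p_ut(s)=-\frac s2\Str(\beta\Delta^{-s})$, where $\Str$ is
the trace with signs $(-1)^q$ and $\Delta^{-s}=0$ on $\ker\Delta$.

By (L), $\Str(\beta e^{-\si\Delta})$ has the same expansion on $X$ as on $M$, uniformly
in $u$. Let $\alpha(u)$ be its constant term. It follows that $t$ is regular at $0$ for
all $u$, and that
\[
\p_u\log T_\pf(X)=-\tfrac12\alpha(u)+\tfrac12\Str(\beta|\ker\Delta).
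\]
The last term is the logarithmic derivative of the graded $L^2$ volume on cohomology,
so it equals $\p_u\log\It(X)$. The same computation applies to $M$. Hence
$\log(T_\pf/\It)(X)$ and $\log(T/\tau)(M)$ have the same derivative $-\alpha(u)/2$. Now
apply (CM) to $M$. The metric is constant in $u$ near $\{\ep\}\times W$, and $g_0$ is a
product near $\p X$.
\end{proof}

\subsection{The CM theorem on $X$}

\begin{theo}\label{main}
Let $X=Z\cup_WY$ be a space with a horn singularity, $\pf$ a middle perversity, and $k$
the rank of the orthogonal coefficients. Then the analytic torsion is well defined,
and
\[
\log T_\pf(X)=\log\It(X)+k\Bigl(A_\pf(W)+\tfrac14\chi(\p X)\log2+A_{\rm BM}(\p X)\Bigr).
\]
In particular, if $\p X=\emptyset$, then
\[
\log T_\pf(X)-\log\It(X)=\begin{cases}
k\bigl(A_{{\rm comb},\pf}(W)+A_{\rm analy}(W)\bigr),& m=2p,\\[2pt]
k\,\frac{(-1)^p}{2}\log\#TH_{p-1}(W;\Z),& m=2p-1 .
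\end{cases}
\]
\end{theo}

\begin{proof}
By Lemma~\ref{var} it is enough to treat $g_0$, for which $A_{\rm BM}(\p X)=0$. By (G)
and \eqref{tauX},
\[
\log\frac{T_\pf(X)}{\It(X)}=k\log\frac{T_\pf(Z_0)}{\It(Z_0)}+\log\frac{T(Y,W)}{\tau(Y,W)}
-\frac k2\chi(W)\log2 .
\]
By Proposition~\ref{model}, the first term on the right is
$k(A_\pf(W)+\frac14\chi(W)\log2)$. By (CM), the second is
$\frac k4(\chi(W)+\chi(\p X))\log2$. Add the three terms.
\end{proof}

The case $\p X=\emptyset$ is the theorem of \cite[\S7.3]{Spr}, and the case $X=Z$ is the
theorem for the finite horn in \cite[\S7.2]{Spr}. The formulas there are written for
$k=1$, and without the term $\#TH_{p-1}$.

\begin{rem}\label{lens}\rm
That term cannot be omitted. Let $Y$ be the disc bundle over $S^2$ with Euler number
$\ell\ge2$, with trivial coefficients. Then $W$ is a lens space, $p=2$ and
$\#TH_1=\ell$. Since $d_\mf=d_{\mf^c}$, the Hodge star commutes with $\Delta$. As
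$\dim X=4$, this gives $t\equiv0$ and $T_\pf(X)=1$.

On the other side, the integral intersection homology of $K$ is $\Z,0,\Z,0,\Z$, and in
degree $2$ it is generated by the zero section. The covolumes in degrees $0$ and $4$
are reciprocal. The harmonic $2$-form $\om$ with period $1$ satisfies
$\star\om=\pm\om$, so $\|\om\|^2=|\int\om\wedge\om|=1/\ell$. By \eqref{smith},
$\It(X)=\ell^{-1/2}$. This differs from $T_\pf(X)$ by the amount given in
Theorem~\ref{main}.
\end{rem}

\appendix

\section{Sturm--Liouville operators after a change of time}\label{app}

\subsection{Brownian loops}

We keep the notation of Section~\ref{flat}, with $|b|\le m$ and $\mu\ge\mu_0$, and put
$\eta=\frac{\ka-1}{2\ka}\in(0,\frac12)$. We have $1+|y|\asymp x^{1-\ka}\asymp x/h$ and
$\p_y=(h/x)\,x\p_x$. By induction on $i\ge1$, there are functions
$f_i\in C^\infty[0,1]$ such that
\begin{equation}\label{symb}
\phi^{(i)}=(h/x)^if_i(x)=O\bigl((1+|y|)^{-i}\bigr),\qquad h\asymp(1+|y|)^{-1/(2\eta)} .
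\end{equation}
Since $\phi$ is constant near $y=0$, we may extend $\phi$, $h$ and $V_b$ to smooth even
functions on $\R$. For a path $\xi$ defined on $[0,1]$ write
$\av U=\int_0^1U(\xi(r))\,dr$.

Let $\MM^\pm_\si$ be the measure on loops of Brownian motion on $(-\infty,0]$, with
generator $\p_y^2$, reflected ($+$) or killed ($-$) at $0$. The loops have duration
$\si$ and are parametrised by $[0,1]$, and the base point is integrated against $dy$.
This measure is positive and invariant under rotation of the parameter. For bounded
continuous $U$ and $f\geq0$, the Feynman--Kac formula \cite{Sim} reads
\begin{equation}\label{FK}
\int f(y)\,e^{-\si(-\p_y^2+U)}(y,y)\,dy=\int f(\xi(0))\,e^{-\si\av U}\,d\MM^\pm_\si ,
\end{equation}
with the Neumann or the Dirichlet condition. Define
\[
\Phi=\av{h^2}^s\,e^{-\si\av{V_b}},\qquad G^\pm_b(s,\si)=\int\Phi\,d\MM^\pm_\si .
\]
Let $\om$ be the Brownian bridge on $[0,1]$ with the same generator. By the method of
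images, $G_b^\pm=I\pm J$, where
\begin{equation}\label{IJ}
\begin{aligned}
I&=\frac1{\sqrt{4\pi\si}}\int_{-\infty}^0\EE\,\Phi\bigl(y+\sqrt\si\,\om\bigr)\,dy,\\
J&=\frac1{\sqrt{4\pi\si}}\int_{-\infty}^0e^{-y^2/\si}\,
\EE\,\Phi\bigl((1-2r)y+\sqrt\si\,\om(r)\bigr)\,dy .
\end{aligned}
\end{equation}

\begin{lem}\label{expand}
For $\Re s>\eta$ and $N\ge1$,
\[
G_b^\pm(s,\si)=\pm\tfrac14\varrho^{2s}+\sum_{j=0}^{N-1}a_{b,j}(s)\,\si^{j-1/2}
+S^\pm_{b,N}(s,\si),
\]
where the following hold.
\begin{enumerate}
\item The function $a_{b,j}$ is holomorphic for $\Re s>(1-2j)\eta$. It extends
meromorphically to $\C$, with real poles and polynomial growth in vertical strips. The
function $a_{b,0}$ does not depend on $b$.
\item The function $S^\pm_{b,N}$ is holomorphic for $\Re s>(1-2N)\eta$. In each closed
vertical strip of this half plane, and for all $\si>0$,
\[
|S^\pm_{b,N}(s,\si)|\le C(1+|s|)^{2N}\si^{N-1/2}e^{\si\mu_0^2/2}.
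\]
\end{enumerate}
\end{lem}

\begin{proof}
Constants are uniform for $s$ in a vertical strip. Put $\si=\ep^2$. Let $\Psi$ be the
value of $\Phi$ on the path $y+\ep\om$, and let $\Lambda=(1+|\ep|)(1+\sup|\om|)$. The
ratio $(1+|y+\ep\om|)/(1+|y|)$ lies between $\Lambda^{-1}$ and $\Lambda$. So by
\eqref{symb}, for $i\ge1$, both $\p_\ep^i\log\av{h^2}$ and $\p_\ep^i(\ep^2\av{V_b})$ are
$O(\Lambda^C(1+|y|)^{-i})$. Therefore
\begin{equation}\label{der}
|\p_\ep^i\Psi|\le C(1+|s|)^i\,\Lambda^C\,h(y)^{2\Re s}\,(1+|y|)^{-i}\,
e^{\ep^2\|V_b\|_\infty}.
\end{equation}
All moments of $\sup|\om|$ are finite. The function $h^{2\Re s}(1+|y|)^{-i}$ is
integrable for $\Re s>(1-i)\eta$. Since $\om$ and $-\om$ have the same law, $\EE\Psi$ is
even in $\ep$. Apply Taylor's formula of order $2N$ to $\EE\Psi$ and integrate in $y$.
This gives the expansion of $I$, with a remainder as in (2). The powers of $1+\ep$ are
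absorbed by means of \eqref{small}.

The coefficient of $\ep^0$ in $\EE\Psi$ is $h^{2s}$, which does not involve $b$. The
coefficient of $\ep^{2j}$ is $h^{2s}$ times a polynomial in $s$ and the $\phi^{(i)}$.
In each monomial the orders $i$ add up to $2j$. By \eqref{symb} and $dy=dx/h$,
\[
a_{b,j}(s)=\int_0^1x^{2\ka s+2j(\ka-1)-\ka}\,H(x)^{2s}\,f(s,x)\,dx ,
\]
where $f$ is a polynomial in $s$ with coefficients in $C^\infty[0,1]$. Repeated
integration by parts gives (1).

In $J$, substitute $y=\ep z$. The weight becomes $e^{-z^2}dz/\sqrt{4\pi}$, of total mass
$\frac14$, and the path stays within $\ep(|z|+\sup|\om|)$ of $0$. If this number is
below a fixed constant, then $\Phi=\varrho^{2s}$. Otherwise $|\Phi-\varrho^{2s}|$ is at
most $C(\ep(|z|+\sup|\om|))^i\,e^{\si\|V_b\|_\infty}$, for every large $i$. So
$J-\frac14\varrho^{2s}$ is entire in $s$ and satisfies the bound in (2).
\end{proof}

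\subsection{The zeta function}

\begin{lem}\label{time}
The operator $L^\pm_{b,\mu}$ has discrete spectrum, and for $\Re s>\frac12$
\[
\Gamma(s)\,\zeta(s,L^\pm_{b,\mu})=\int_0^\infty\si^{s-1}e^{-\si\mu^2}\,G_b^\pm(s,\si)\,d\si .
\]
\end{lem}

\begin{proof}
Write $L=L^\pm_{b,\mu}$, and let $\la>0$. Multiplication by $h$ is unitary from
$L^2(h^2dy)$ to $L^2(dy)$. It takes $(L+\la)^{-1}$ to
$h\,(P_b^\pm+\mu^2+\la h^2)^{-1}h$. By \eqref{FK},
\[
\Tr(L+\la)^{-1}=\int_0^\infty e^{-\si\mu^2}\int h^2(\xi(0))\,
e^{-\si\av{V_b}-\si\la\av{h^2}}\,d\MM^\pm_\si\,d\si .
\]
By rotation invariance we may replace $h^2(\xi(0))$ by $\av{h^2}$. Now let
$\frac12<s<1$, and integrate against $\la^{-s}d\la$. All terms are positive. The left
side gives $\Gamma(s)\Gamma(1-s)\Tr L^{-s}$. On the right,
\[
\int_0^\infty\la^{-s}\av{h^2}\,e^{-\si\la\av{h^2}}d\la=\Gamma(1-s)\,\si^{s-1}\av{h^2}^s .
\]
This proves the formula for these values of $s$. By Lemma~\ref{expand} its right side is
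finite, and holomorphic for $\Re s>\frac12$. So $L^{-s}$ is of trace class, and the
formula extends by analyticity.
\end{proof}

\subsection{The value at $s=0$}

By Lemma~\ref{expand}, the difference $G^-_{-b}-G^+_b$ is holomorphic for $\Re s>-\eta$.

\begin{lem}\label{index}
For all $\si>0$, the value of $G^-_{-b}(s,\si)-G^+_b(s,\si)$ at $s=0$ is $-\frac12$.
\end{lem}

\begin{proof}
Subtract the integrands in \eqref{IJ}. The terms of order zero in $\ep$ cancel. By
\eqref{der} with $i=2$, the difference is dominated by
$C\si^{-1/2}e^{\si\mu_0^2/2}h^{2\Re s}(1+|y|)^{-2}$ for $s$ near $0$. So we may set
$s=0$ under the integral sign. Write $Q=Q_b$. By \eqref{FK}, the required value is
\[
\iota(\si)=\int_{-\infty}^0\bigl(e^{-\si QQ^*}(y,y)-e^{-\si Q^*Q}(y,y)\bigr)dy .
\]
By the same bound and Fubini's theorem, the Laplace transform of $\iota$ at $\mu^2$ is
$\int(\mathcal G^--\mathcal G^+)\,dy$. Here $\mathcal G^-$ and $\mathcal G^+$ are the
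Green functions of $QQ^*+\mu^2$ and $Q^*Q+\mu^2$, restricted to the diagonal.

Let $u$ and $v$ be nonzero solutions of the differential equation $Q^*Qf=-\mu^2f$, with
$u$ decaying at $-\infty$ and $v'(0)=0$. Their Wronskian
$w=u'v-uv'=v\,Qu-u\,Qv$ is not zero, since $Q^*Q\ge0$. Because $V_b$ is integrable,
$u'/u\to\mu$ and $v'/v\to-\mu$ as $y\to-\infty$.

The functions $Qu$ and $Qv$ solve $QQ^*f=-\mu^2f$. The first decays at $-\infty$, the
second vanishes at $0$, and their Wronskian is $-\mu^2w$. Hence
\[
\mathcal G^--\mathcal G^+=-\frac{Qu\,Qv}{\mu^2w}-\frac{uv}{w}=-\frac{(u\,Qv)'}{\mu^2w}.
\]
Since $Qv(0)=0$, and $\phi'\to0$ at $-\infty$,
\begin{equation}\label{limit}
\int_{-\infty}^0(\mathcal G^--\mathcal G^+)\,dy
=\frac1{\mu^2}\lim_{y\to-\infty}\frac{v'/v-b\phi'}{u'/u-v'/v}=-\frac1{2\mu^2}.
\end{equation}
This holds for every real $\mu\ge\mu_0$. By the uniqueness of the Laplace transform,
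$\iota=-\frac12$.
\end{proof}

\begin{rem}\rm
For a cone, $\phi'$ tends to $1$ instead of $0$. With $\nu=\sqrt{\mu^2+b^2}$, the right
side of \eqref{limit} then gains the term $-b/(2\mu^2\nu)$. This is the derivative in
$\mu^2$ of $\frac12\log\frac{\nu+b}{\nu-b}$, an expression of the form that is summed
in the non-homological anomaly of the cone \cite{MV,HS}. So \eqref{limit} shows where
that anomaly disappears in the case of a horn. We do not use this remark.
\end{rem}

\end{document}
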